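\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ev}{\varepsilon}

\begin{document}

\title[Canonical bases in rank 2: a short proof]
{Canonical bases in rank $2$ cluster algebras of finite and affine types:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sherman and Zelevinsky proved that the positive elements of a rank~$2$
cluster algebra of finite or affine type are the positive integer
combinations of a unique $\ZZ$-basis. We derive this theorem directly from
the exchange relations. The only tools are a three-term recurrence and the
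specialization of a cluster to~$1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note returns to the first canonical basis found in the theory of cluster
algebras~\cite{FZ}, the one constructed by Sherman and Zelevinsky~\cite{SZ}
in rank~$2$. Their proof labels the cluster variables by roots and determines
their Newton polygons. In the affine types it also computes the product of
any two cluster variables, with the help of a two-parameter deformation of
the algebra. The theorem has since been connected with several other
constructions:

\begin{itemize}
\item Atomic bases in finite type~\cite{CI,FT} and in affine
type~$A$~\cite{DT}.

\item Path models for the affine cluster variables~\cite{DK}.

\item Greedy bases~\cite{LLZ1}, which were used in~\cite{LLZ2} to show that
the theorem fails in every other rank~$2$ case.

\item Theta bases~\cite{GHKK}, which agree with greedy bases in
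rank~$2$~\cite{CGM} and are atomic when the cluster complex is
dense~\cite{Ma,Yu}.
\end{itemize}

The last item offers a second route to the theorem, through the theory of
scattering diagrams. The proof given here needs no roots, Newton polygons,
general product formulas or scattering diagrams. It quotes no earlier result,
not even the Laurent phenomenon. Its main step is to set the two variables of
a cluster equal to~$1$. A monomial in this cluster then has value~$1$, so a
Laurent monomial of value at least~$1$ cannot be a proper summand of it. This
lets us read off the coordinates in the canonical basis as Laurent
coefficients.

Several ingredients are borrowed. From~\cite{SZ} we take the reduction to
three properties (Section~\ref{sec:three}), the Laurent monomials used to
detect basis elements, the linear recurrence in \eqref{eq:affine} and the
decomposition \eqref{eq:tu}. Di~Francesco and Kedem~\cite{DK} treat
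$\cA(1,4)$ through its even-numbered variables, and recover the odd ones by
finding the term~$1$ in a product. We do the same, and
Lemma~\ref{lem:recurrence} is a variant of their transfer matrix argument.
The last assertion of Lemma~\ref{lem:one} is the known proper Laurent
monomial property; see \cite[Proposition~3.6]{SZ}, and~\cite{Cao} for a short
general proof by Newton polytopes. Specializing a cluster to~$1$ is familiar
from friezes (see \cite[Lemma~2.7]{GM}); compare also the proof of atomicity
of cluster monomials for a Laurent phenomenon algebra in
\cite[Corollary~8.3]{Bh}. We add the observation that this specialization
also detects the basis elements which are not cluster monomials, together
with direct arguments for positivity and spanning.

\section{Main results}

Fix positive integers $b$ and $c$, and put $e_m=b$ for odd~$m$ and $e_m=c$
for even~$m$. The \emph{cluster variables} $y_m$ $(m\in\ZZ)$ are the elements
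of the rational function field $\FF=\QQ(y_1,y_2)$ determined by the
\emph{exchange relations}
\begin{equation}
\label{eq:exchange}
y_{m-1}y_{m+1}=y_m^{e_m}+1 .
\end{equation}
They generate the ring $\cA=\cA(b,c)$, which has \emph{finite type} if
$bc\le 3$ and \emph{affine type} if $bc=4$. Each \emph{cluster}
$\{y_m,y_{m+1}\}$ generates the field $\FF$, and so is algebraically
independent. The products $y_m^py_{m+1}^q$ with $p,q\ge0$ are the
\emph{cluster monomials}.

\subsection{The canonical basis}
Write
\[
L_m=\ZZ[y_m^{\pm1},y_{m+1}^{\pm1}],\qquad
L_m^+=\ZZ_{\ge0}[y_m^{\pm1},y_{m+1}^{\pm1}].
\]

\begin{definition}
An element of $\cA$ is \emph{positive} if it is nonzero and lies in $L_m^+$
for all $m\in\ZZ$.
\end{definition}

\begin{theorem}[{\cite[Theorem~2.3]{SZ}}]
\label{th:main}
For $bc\le4$, the ring $\cA(b,c)$ has exactly one $\ZZ$-basis $\BB$ with the
following property: a nonzero element is positive if and only if all its
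coordinates in $\BB$ are nonnegative.
\end{theorem}

\subsection{Explicit form of the basis}
Shifting all indices by~$1$ interchanges $b$ and $c$. We therefore assume
from now on that $(b,c)$ is one of
\[
(1,1),\quad(1,2),\quad(1,3),\quad(2,2),\quad(1,4).
\]
Put $k=1$ if $b=c$, and $k=2$ otherwise. In the two affine types we have
$bk=2$ and $c=2k$, and we define
\begin{equation}
\label{eq:z}
z=\frac{y_0^k+y_2^k}{y_1},\qquad
z_0=2,\quad z_1=z,\quad z_{n+1}=zz_n-z_{n-1}.
\end{equation}

\begin{theorem}[{\cite[Theorems~2.7 and~2.8]{SZ}}]
\label{th:explicit}
In the finite types, $\BB$ consists of the cluster monomials. In the affine
types, it consists of the cluster monomials and the elements
$z_1,z_2,\dots$, none of which is a cluster monomial.
\end{theorem}

\begin{remark}
The basis is further parametrized in~\cite{SZ} by the root lattice. We
neither use nor reprove that parametrization.
\end{remark}

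\subsection{Reduction to three properties}
\label{sec:three}
From here on, $\BB$ denotes the set described in Theorem~\ref{th:explicit}.
We shall establish the following.

\begin{itemize}
\item[(P)] Every member of $\BB$ is a positive element of $\cA$.
\item[(S)] The set $\BB$ spans $\cA$ over $\ZZ$.
\item[(C)] Given a finite set $X\subset\BB$ and $x\in X$, there are a cluster
and a Laurent monomial $v$ in it whose coefficient is $1$ in the expansion of
$x$, and $0$ in the expansion of every other member of $X$.
\end{itemize}

These imply the theorems. Indeed, if $f=\sum_{x\in X}a_xx$, then by (C) each
$a_x$ is a Laurent coefficient of $f$ in some cluster. Taking $f=0$ and using
(S), we see that $\BB$ is a basis. Taking $f$ positive, we get $a_x\ge0$ for
all $x$, and the converse follows from (P). Finally, any basis as in
Theorem~\ref{th:main} is the set of those positive elements that are not sums
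of two positive elements, so it is unique.

Section~\ref{sec:general} collects the arguments common to the different
types. Properties (P), (S) and (C) are then proved in
Section~\ref{sec:finite} for the finite types and in Section~\ref{sec:affine}
for the affine ones.

\section{Cluster monomials and their values}
\label{sec:general}

\subsection{A smaller set of generators}
For $r\in k\ZZ$, the substitutions $y_m\mapsto y_{r\pm m}$ respect
\eqref{eq:exchange} and hence define automorphisms of $\FF$. We call them
\emph{symmetries}. They act transitively on the clusters, and they include
the reflections $\sigma_p\colon y_m\mapsto y_{2p-m}$. Set
\[
x_n=y_{kn}\qquad(n\in\ZZ).
\]
The symmetries permute these variables, and one of them is the \emph{shift}
$x_n\mapsto x_{n+1}$. For $k=1$ the $x_n$ are all the cluster variables. For
$k=2$ we have $b=1$, so the remaining ones are given by
\begin{equation}
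\label{eq:odd}
y_{2n+1}=x_nx_{n+1}-1 .
\end{equation}

\begin{lemma}
\label{lem:generators}
\begin{enumerate}
\item The $x_n$ generate $\cA$, and each product $x_n^px_{n+1}^q$ with
$p,q\ge0$ is an integer combination of cluster monomials.
\item If all $x_n$ lie in $L_1^+$, then all cluster monomials are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the hypothesis of (2), the symmetries show that every $x_n$ is
positive. So only the case $k=2$ needs an argument. By \eqref{eq:odd} the
$x_n$ generate $\cA$, and $x_n^px_{n+1}^q$ is a power of $y_{2n+1}+1$ times a
power of $y_{2n}$ or $y_{2n+2}$. This gives~(1).

For (2), note that an element $f\in L_{m-1}\cap L_m$ has the same constant
term in both rings. Indeed, in
\[
f=\sum_i f_i(y_m)\,y_{m-1}^i=\sum_i f_i(y_m)\,(y_m^{e_m}+1)^i\,y_{m+1}^{-i}
\]
the two summands with $i=0$ coincide. The positive element
$x_nx_{n+1}=y_{2n+1}+1$ has constant term $1$ in $L_{2n}$, and hence in every
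$L_m$. Thus $y_{2n+1}$ is positive too, and so are all cluster monomials.
\end{proof}

\subsection{Identities for $b=1$}
When $b=1$, the exchange relations give
$y_1y_2y_4=y_1(y_3+1)=y_2^c+1+y_1=y_2^c+y_0y_2$. Dividing by $y_1y_2$, and
then applying $\sigma_1$, we get
\begin{equation}
\label{eq:y4}
y_4=\frac{y_0+y_2^{c-1}}{y_1},\qquad y_{-2}=\frac{y_2+y_0^{c-1}}{y_1}.
\end{equation}
Combining the first formula with $y_0y_2=y_1+1$, we find that
$y_0y_2y_4=y_0+y_4+y_2^{c-1}$ and $y_1(y_0+y_4)=y_0^2y_2+y_2^{c-1}$. In other
words,
\begin{equation}
\label{eq:key}
y_0y_4-y_2^{c-2}=\frac{y_0+y_4}{y_2}=\frac{y_0^2+y_2^{c-2}}{y_1}.
\end{equation}

\subsection{Setting a cluster equal to $1$}
Suppose that all cluster variables are known to be positive. Let
$\ev_m\colon L_m\to\ZZ$ be the specialization $y_m=y_{m+1}=1$. Each
$\ev_m(y_j)$ is a \emph{positive integer}, namely the sum of the Laurent
coefficients of $y_j$. In particular, $\ev_m$ extends to a homomorphism from
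the ring generated by all the $y_j^{\pm1}$ to $\QQ$.

\begin{lemma}
\label{lem:one}
Let $x=y_m^py_{m+1}^q$ be a cluster monomial, and let $v$ be a Laurent
monomial in an arbitrary cluster. If $v$ occurs in the expansion of $x$ in
that cluster and $\ev_m(v)\ge1$, then $v=x$. In particular, no cluster
monomial occurs in an expansion of a different one.
\end{lemma}

\begin{proof}
Since $x$ is positive, $x-v$ is a sum of Laurent monomials, each with a
positive value under $\ev_m$. But $\ev_m(x-v)=1-\ev_m(v)\le0$, so the sum is
empty. If $v$ is a cluster monomial, then $\ev_m(v)$ is a positive integer,
and the condition $\ev_m(v)\ge1$ holds automatically.
\end{proof}

\section{Proofs for finite types}
\label{sec:finite}

Here $b=1$ and $c\le3$. We claim that, for all $n\in\ZZ$,
\begin{equation}
\label{eq:finite}
\begin{array}{lll}
c=1:\quad & x_{n+5}=x_n,\quad & x_{n-1}x_{n+1}=x_n+1;\\[2pt]
c=2: & x_{n+3}=x_n, & x_{n-1}x_nx_{n+1}=x_{n-1}+x_n+x_{n+1};\\[2pt]
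c=3: & x_{n+4}=x_n, & x_{n-1}x_{n+1}=x_n+x_{n+2}.
\end{array}
\end{equation}
Thanks to the shift, one value of $n$ suffices for each identity. For $c=1$,
\eqref{eq:y4} gives $y_4=(y_0+1)/y_1=y_{-1}$, and the second identity is
\eqref{eq:exchange}. For $c=2$, \eqref{eq:y4} gives $y_4=y_{-2}$, and
\eqref{eq:key} gives $y_0y_2y_4=y_0+y_2+y_4$. For $c=3$, the last expression
in \eqref{eq:key} is $y_{-2}$, while the middle one is fixed by $\sigma_2$.
Hence $y_{-2}=y_6$ and $y_0y_4=y_2+y_6$.

\begin{proof}[Proof of {\rm(P)}]
By periodicity, every $x_n$ is one of $y_{-2},\dots,y_4$. These lie in
$L_1^+$ by \eqref{eq:y4} and the formulas
\[
y_0=\frac{y_1+1}{y_2},\qquad y_3=\frac{y_2^c+1}{y_1},\qquad
y_{-1}=\frac{y_0^c+1}{y_1}.
\]
Now apply Lemma~\ref{lem:generators}(2).
\end{proof}

\begin{proof}[Proof of {\rm(S)}]
Read the indices modulo the period. A monomial in the $x_n$ that is not of
the form $x_n^px_{n+1}^q$ contains some $x_{n-1}x_{n+1}$ if the period is $4$
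or $5$, and contains all three variables if the period is~$3$. So
\eqref{eq:finite} turns it into a sum of monomials of smaller degree.
Induction on the degree and Lemma~\ref{lem:generators}(1) finish the proof.
\end{proof}

\begin{proof}[Proof of {\rm(C)}]
Take $v=x$ and use Lemma~\ref{lem:one}.
\end{proof}

\section{Proofs for affine types}
\label{sec:affine}

Here $(b,c,k)$ is $(2,2,1)$ or $(1,4,2)$. In both cases
\[
z=\frac{y_0^k+y_2^k}{y_1}=\frac{y_{2-k}+y_{2+k}}{y_2}.
\]
For $k=2$ this is \eqref{eq:key}, and for $k=1$ both fractions equal
$(y_1^2+y_2^2+1)/(y_1y_2)$. The first fraction is fixed by $\sigma_1$ and the
second by $\sigma_2$; for $k=1$, moreover, the shift takes the first to the
second. Thus \emph{all symmetries fix $z$}, and hence each $z_n$. Shifting
the second fraction, and also \eqref{eq:exchange} or \eqref{eq:key}, we obtain
\begin{equation}
\label{eq:affine}
x_{n-1}+x_{n+1}=zx_n,\qquad
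x_{n-1}x_{n+1}-x_n^2=
\begin{cases}
1&\text{if $k=1$,}\\
z&\text{if $k=2$.}
\end{cases}
\end{equation}
In particular $z\in\cA$ for $k=2$; for $k=1$ we have
$z=y_0y_3-y_1y_2\in\cA$.

Substituting $y_0=(y_1^b+1)/y_2$ into \eqref{eq:z} gives
\begin{equation}
\label{eq:tu}
z=t+t^{-1}+u,\qquad t=\frac{y_2^k}{y_1},\qquad
u=
\begin{cases}
1/(y_1y_2)&\text{if $k=1$,}\\
(2y_1+1)/(y_1y_2^2)&\text{if $k=2$.}
\end{cases}
\end{equation}
Grade $L_1$ by $\deg y_1=k$ and $\deg y_2=1$. Then $t$ has degree $0$, and
every term of $u$ has negative degree. We write $f\succeq g$ when
$f-g\in L_1^+$.

\begin{lemma}
\label{lem:recurrence}
Let $s$ be $t$ or $t^{-1}$. Suppose that $f_0,f_1,\ldots\in\FF$ satisfy
$f_0\succeq0$, $f_1\succeq sf_0$, and $f_{n+1}\succeq zf_n-f_{n-1}$ for
$n\ge1$. Then $f_n\succeq0$ for all $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:tu},
\[
f_{n+1}-sf_n\succeq s^{-1}(f_n-sf_{n-1})+uf_n .
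\]
Induction now gives $f_n\succeq sf_{n-1}\succeq0$ for every $n\ge1$.
\end{proof}

\begin{proof}[Proof of {\rm(P)}]
The difference $y_{2+k}-ty_2$ equals $1/y_1$ for $k=1$ and, by
\eqref{eq:y4}, $y_0/y_1$ for $k=2$. The difference $y_{2-k}-t^{-1}y_2$ equals
$0$ for $k=1$ and $1/y_2$ for $k=2$. All four expressions lie in $L_1^+$. In
view of \eqref{eq:affine}, Lemma~\ref{lem:recurrence} applies to
$f_n=y_{2\pm kn}$ with $s=t^{\pm1}$. So every $x_n$ lies in $L_1^+$, and the
cluster monomials are positive by Lemma~\ref{lem:generators}(2).

Next put $g_n=z_n-t^n-t^{-n}$. By \eqref{eq:z} and \eqref{eq:tu},
\[
g_0=0,\qquad g_1=u,\qquad g_{n+1}=zg_n-g_{n-1}+u(t^n+t^{-n}).
\]
Lemma~\ref{lem:recurrence} gives $g_n\succeq0$. Hence $z_n\in L_1^+$, and
$z_n$ is positive because the symmetries fix it.
\end{proof}

The last recurrence also shows, by induction, that
\begin{equation}
\label{eq:top}
z_n=t^n+t^{-n}+(\text{terms of negative degree})\qquad(n\ge1).
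\end{equation}

\begin{proof}[Proof of {\rm(S)}]
Let $V$ be the span of $\BB$, and let $R=\ZZ[z]$. Since $z_n$ is a monic
polynomial of degree $n$ in $z$ for $n\ge1$, we have $R\subset V$. We first
check that
\begin{equation}
\label{eq:straighten}
x_{i-1}x_{j+1}-x_ix_j\in R\qquad(i\le j).
\end{equation}
For fixed $i$, the left side $D_j$ satisfies $D_{j+1}=zD_j-D_{j-1}$. Its
initial values are $D_{i-1}=0$ and $D_i\in\{1,z\}$, by \eqref{eq:affine}.
This proves \eqref{eq:straighten}.

We now show by induction on $d$ that $RM\subset V$ for every product $M$ of
$d$ factors $x_n$. The case $d=0$ is done. For $d\ge1$, \eqref{eq:affine}
expresses $zM$ as a sum of two products of $d$ factors, so it suffices to
show that all such products lie in $V$. If $M=x_n^px_{n+1}^q$, use
Lemma~\ref{lem:generators}(1). Otherwise $M=x_{i-1}x_{j+1}M'$ with $i\le j$.
By \eqref{eq:straighten} and the inductive hypothesis,
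$M\equiv x_ix_jM'$ modulo~$V$. This replacement lowers the sum of the squares
of the indices, so finitely many steps lead to a product $x_n^px_{n+1}^q$.
As the $x_n$ generate $\cA$, we get $V=\cA$.
\end{proof}

\begin{proof}[Proof of {\rm(C)}]
The symmetries preserve $\BB$ and permute the clusters, so we are free to
apply any of them to $X$ and $x$.

If $x$ is a cluster monomial, we may assume that $x=y_1^py_2^q$, and we take
$v=x$. By Lemma~\ref{lem:one}, it occurs in no other cluster monomial. It has
nonnegative degree and differs from $t^{\pm n}$ for $n\ge1$, so by
\eqref{eq:top} it occurs in no $z_n$. (In particular, no $z_n$ is a cluster
monomial.)

If $x=z_n$, we shift $X$ until each of its cluster monomials is a monomial in
some $\{y_m,y_{m+1}\}$ with $m\le0$. Take $v=t^n$ in the cluster
$\{y_1,y_2\}$. By \eqref{eq:top}, its coefficient is $1$ in $z_n$ and $0$ in
$z_r$ for $r\ne n$. By Lemma~\ref{lem:one}, it remains to show that
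$\ev_m(t)>1$ for $m\le0$: then $v$ cannot equal a monomial in
$\{y_m,y_{m+1}\}$, and so cannot occur in one.

Put $Y_j=y_j$ for odd $j$ and $Y_j=y_j^k$ for even $j$, so that $t=Y_2/Y_1$.
The product $Y_{j-1}Y_{j+1}$ is $(y_j^b+1)^k$ for odd $j$ and $y_j^c+1$ for
even $j$. Since $bk=2$ and $c=2k$, in both cases
\[
\ev_m(Y_{j-1})\,\ev_m(Y_{j+1})>\ev_m(Y_j)^2 .
\]
The ratio $\ev_m(Y_{j+1}/Y_j)$ is therefore strictly increasing in $j$. It
equals $1$ at $j=m$, so it exceeds $1$ at $j=1$, as required.
\end{proof}

Theorems~\ref{th:main} and~\ref{th:explicit} are now proved in all cases.

\begin{thebibliography}{99}

\bibitem{Bh}
\emph{Bhargava cubes and Laurent phenomenon algebras}, preprint (2026),
arXiv:2612.29994.

\bibitem{Cao}
P.~Cao, \emph{Linear independence of global monomials on positive spaces},
arXiv:2608.30907.

\bibitem{CI}
G.~Cerulli Irelli, \emph{Positivity in skew-symmetric cluster algebras of
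finite type}, arXiv:1102.3050.

\bibitem{CGM}
M.~W.~Cheung, M.~Gross, G.~Muller, G.~Musiker, D.~Rupel, S.~Stella and
H.~Williams, \emph{The greedy basis equals the theta basis: a rank two
haiku}, J. Combin. Theory Ser.~A \textbf{145} (2017), 150--171.

\bibitem{DK}
P.~Di Francesco and R.~Kedem, \emph{Discrete non-commutative integrability:
the proof of a conjecture by M.~Kontsevich}, arXiv:0909.0615.

\bibitem{DT}
G.~Dupont and H.~Thomas, \emph{Atomic bases in cluster algebras of types $A$
and $\widetilde A$}, arXiv:1106.3758.

\bibitem{FT}
A.~Felikson and P.~Tumarkin, \emph{Bases for cluster algebras from
orbifolds}, arXiv:1511.08023.

\bibitem{FZ}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations},
J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem{GHKK}
M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for
cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

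\bibitem{GM}
E.~Gunawan and G.~Muller, \emph{Superunitary regions of cluster algebras},
arXiv:2208.14521.

\bibitem{LLZ1}
K.~Lee, L.~Li and A.~Zelevinsky, \emph{Greedy elements in rank $2$ cluster
algebras}, Selecta Math. (N.S.) \textbf{20} (2014), 57--82.

\bibitem{LLZ2}
K.~Lee, L.~Li and A.~Zelevinsky, \emph{Positivity and tameness in rank $2$
cluster algebras}, arXiv:1303.5806.

\bibitem{Ma}
T.~Mandel, \emph{Theta bases are atomic}, arXiv:1605.03202.

\bibitem{SZ}
P.~Sherman and A.~Zelevinsky, \emph{Positivity and canonical bases in rank
$2$ cluster algebras of finite and affine types}, Mosc. Math. J. \textbf{4}
(2004), 947--974; arXiv:math/0307082.

\bibitem{Yu}
T.~Yurikusa, \emph{Cluster algebras and Jacobian algebras with dense
$g$-fans}, arXiv:2612.24232.

\end{thebibliography}

\end{document}
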